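\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathcal K}
\newcommand{\e}{\mathrm e}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the Perel'man--Pukhov problem]{On the Perel'man--Pukhov problem for successive radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a convex body $K\subset\R^n$, let $r_i(K)$ be the radius of a largest $i$-dimensional ball in $K$, and let $R_j(K)$ be the least circumradius of a $j$-dimensional projection of $K$. The quotient $R_{n-i+1}(K)/r_i(K)$ has been conjectured to be maximal for the regular simplex and, among centrally symmetric bodies, for the cube and the crosspolytope.

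We disprove both conjectures. We also show that the simplex gives the maximum up to a factor $3/\sqrt2$ for all $n$ and $i$, and up to a factor $1+o(1)$ when $n-i=o(n)$.
\end{abstract}

\maketitle

\section{Introduction}

A sculptor has to order a cylindrical tube in which to ship a convex block of marble. The block is still at the quarry, and all she knows is that no round table top of radius greater than one can be sawn from it. How wide should the tube be? This paper deals with her question in arbitrary dimension.

Let $\K^n$ be the family of compact convex subsets of $\R^n$ with interior points. For $K\in\K^n$, the \emph{inner radius} $r_i(K)$ is the largest radius of an $i$-dimensional Euclidean ball contained in $K$. The \emph{outer radius} $R_j(K)$ is the smallest circumradius of an orthogonal projection of $K$ onto a $j$-dimensional subspace. The two indices will always be linked by
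\[
1\le i\le n,\qquad j=n-i+1 .
\]
Thus $R_j(K)$ is the least $R$ such that $K$ lies within distance $R$ of some $(i-1)$-dimensional flat. In approximation theory these radii are known as Bernstein and Kolmogorov widths. The \emph{Perel'man--Pukhov problem} asks for
\[
\rho(n,i):=\sup_{K\in\K^n}\frac{R_j(K)}{r_i(K)},
\]
and for the corresponding supremum $\rho_s(n,i)$ over centrally symmetric bodies.

For $i=1$ the quotient compares circumradius and diameter, and for $i=n$ it compares minimum width and inradius. In these two cases the regular simplex is extremal, by the theorems of Jung \cite{Ju} and Steinhagen \cite{St}. For arbitrary $i$, Pukhov \cite{Pu} and Perel'man \cite{Pe} proved that
\begin{equation}\label{eq:PP}
\rho(n,i)\le i+1,
\end{equation}
and Pukhov also obtained
\begin{equation}\label{eq:Pukhov}
\rho_s(n,i)\le\sqrt{\e\,\min\{i,j\}}.
\end{equation}

The regular simplex of edge $\sqrt2$ has $r_i=1/\sqrt{i(i+1)}$ by a theorem of Ball \cite{Ba}. It has $R_j\ge\sqrt{j/(n+1)}$, with equality if $2\le j\le n-2$ (see \cite{Br}). Its quotient is therefore at least
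\[
\sigma(n,i):=\sqrt{\frac{i(i+1)\,j}{n+1}},
\]
and equals $\sigma(n,i)$ for $3\le i\le n-1$. For the cube and the regular crosspolytope the quotient is $\sqrt{ij/n}$. These bodies have been expected to be extremal; see \cite{GM}, and \cite{BH,GMR} for further background.

\begin{conjecture}\label{conj}
Let $1\le i\le n$.
\begin{itemize}
\item[(i)] The supremum $\rho(n,i)$ is attained by the regular simplex.
\item[(ii)] $\rho_s(n,i)=\sqrt{ij/n}$.
\end{itemize}
\end{conjecture}

Inequality \eqref{eq:PP} was improved by Perel'man for $(n,i)=(3,2)$, and by Gonz\'alez Merino \cite{GM} for $i=2$ and $i=n-1$. The strongest results we know of are due to Gonz\'alez Merino, Mar\'in Gimeno and Runge \cite{GMR}. They improve the bounds for several small pairs $(n,i)$ and for $j$ up to order $\log n$, and they obtain the correct order in $n$ when $j$ is fixed. Our first theorem improves \eqref{eq:PP} as soon as $j\le(n+1)/5$.

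\begin{theorem}\label{th:upper}
Let $K\in\K^n$. Then
\begin{equation}\label{eq:upper1}
\frac{R_j(K)}{r_i(K)}\le\sqrt{\e\,j\,(n+1)}
\end{equation}
and
\begin{equation}\label{eq:upper2}
\frac{R_j(K)}{r_i(K)}\le\sqrt{j\,(n+1)}+3(j-1).
\end{equation}
\end{theorem}

Together with \eqref{eq:PP}, this determines the order of $\rho(n,i)$ in both parameters.

\begin{corollary}\label{cor:order}
For all $1\le i\le n$,
\[
\sigma(n,i)\le\rho(n,i)\le\frac{3}{\sqrt2}\,\sigma(n,i).
\]
Moreover, $\rho(n,i)/\sigma(n,i)\to1$ if $n\to\infty$ and $i/n\to1$.
\end{corollary}

By \eqref{eq:PP}, the ratio $\rho/\sigma$ also tends to $1$ if $i\to\infty$ and $i/n\to0$. So the simplex is asymptotically optimal in both of these extreme regimes. Our main result says that between them it can be beaten by a constant factor.

\begin{theorem}\label{th:simplex}
There is $\alpha_0>0$ with the following property. If $i=i(n)$ satisfies $i/n\to\alpha\in(0,\alpha_0)$, then
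\[
\liminf_{n\to\infty}\frac{\rho(n,i)}{\sigma(n,i)}>1 .
\]
In particular, Conjecture~\ref{conj}(i) is false in every sufficiently large dimension.
\end{theorem}

The symmetric conjecture fails for all intermediate indices from dimension five on. Even its consequence $\rho_s(n,i)\le\sqrt i$ is false, so the constant $\e$ in \eqref{eq:Pukhov} cannot be replaced by $1$.

\begin{theorem}\label{th:symm}
The following statements hold.
\begin{itemize}
\item[(i)] If $n\ge5$ and $2\le i\le n-1$, then $\rho_s(n,i)>\sqrt{ij/n}$.
\item[(ii)] For each $i\ge2$ and all sufficiently large $n$, we have $\rho_s(n,i)>\sqrt i$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not determine the exact values of $\rho(n,i)$ and $\rho_s(n,i)$. The constant $\alpha_0$ given by our proof is very small, and Theorem~\ref{th:simplex} says nothing about low dimensions, such as the sculptor's case $(3,2)$.
\end{remark}

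One step of our proof resembles the method by which Ca\~nete and Gonz\'alez Merino \cite{CG}, following Behrend \cite{Beh} and Gonz\'alez Merino and Schymura \cite{GS}, prove reverse isodiametric inequalities for bisections. One selects the affine image of $K$ that optimizes a volume quotient, and extracts metric information by comparing it with a deformed image. We make a similar comparison for affine maps onto a space of \emph{lower} dimension (Lemma~\ref{lem:position}). Comparisons of maximal determinants are classical in the theory of widths, and the factor $\e$ which appears is the same as in \eqref{eq:Pukhov}. The other ingredients of Theorem~\ref{th:upper} are a relative version of the usual proof of Steinhagen's theorem and a result of Ball and Prodromou \cite{BP}.

The Behrend position is characterized by a decomposition of the identity \cite{GS}, and such decompositions also supply our counterexamples. If the vertices of a polytope decompose the identity, its outer radii are at least those of the conjectured extremal body. We choose decompositions with more vectors than dimensions, and show that their lack of orthogonality makes the inner radius smaller. For Theorem~\ref{th:simplex} the decomposition is approximate and comes from a sparse expander. There we borrow two devices from sparse recovery: $\ell_1$ estimates through unique neighbours \cite{BGIKS}, and the splitting of a sorted vector into shells \cite{CRT}.

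Section~\ref{sec:planks} contains three lemmas on planks and cylinders, from which Theorem~\ref{th:upper} and Corollary~\ref{cor:order} are deduced in Section~\ref{sec:upper}. Theorem~\ref{th:simplex} is proved in Section~\ref{sec:simplex}, and Theorem~\ref{th:symm} in Section~\ref{sec:symm}.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm and for cardinality, $\B^n$ for the unit ball, $e_k$ for the coordinate vectors and $h_K$ for the support function of $K$. For a linear subspace $E$, its unit ball is $\B_E$ and the orthogonal projection onto it is $P_E$. Symmetric matrices are compared in the positive semidefinite order, and $\|\cdot\|_1$ is the trace norm (the sum of the singular values).

The radii make sense for compact convex sets $K$ without interior points. If $r_i(K)>0$, the quotient of such a set is still at most $\rho(n,i)$, or $\rho_s(n,i)$ if $K$ is symmetric. Indeed, $R_j(K+\varepsilon\B^n)\ge R_j(K)$, while $r_i(K+\varepsilon\B^n)\to r_i(K)$ as $\varepsilon\to0$ by compactness. For fixed $i$, the quotient of $K$ is unchanged when the ambient space is enlarged. Hence $\rho$ and $\rho_s$ are non-decreasing in $n$.

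\section{Properties of planks and optimal cylinders}\label{sec:planks}

Fix $K\in\K^n$. An affine function $f$ with $|f|\le1$ on $K$ will be called a \emph{plank function} of $K$. We first record how affine maps produce cylinders around $K$.

\begin{lemma}\label{lem:cylinder}
Let $F:\R^n\to\R^j$ be affine, with linear part $A$ and $F(K)\subset\B^j$. If $AA^T\ge s^2I$ for some $s>0$, then $R_j(K)\le1/s$.
\end{lemma}

\begin{proof}
The row space $H$ of $A$ has dimension $j$, and $F(x)=A(P_Hx-c)$ for some $c\in H$. Thus $s\,|P_Hx-c|\le|F(x)|\le1$ for $x\in K$.
\end{proof}

The optimal affine image of $K$ in $\B^j$ singles out a subspace along which every plank function varies slowly.

\begin{lemma}\label{lem:position}
There is an $i$-dimensional subspace $E$ such that every plank function $f$ of $K$ satisfies
\[
|P_E\nabla f|\le\frac{\sqrt{\e\,j}}{R_j(K)} .
\]
\end{lemma}

\begin{proof}
Among the affine maps $F=(F_1,\dots,F_j)$ with $F(K)\subset\B^j$, choose one whose linear part $A$ maximizes $\det(AA^T)$. The maximum exists because $K$ has interior points, and it is positive. After a rotation of $\R^j$, the rows $a_1,\dots,a_j$ of $A$ are orthogonal and $a_j$ is the shortest. By Lemma~\ref{lem:cylinder}, $|a_j|\le1/R_j(K)$.

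Let $E=\{a_1,\dots,a_{j-1}\}^\perp$. For a plank function $f$, the map
\[
\Big(\sqrt{1-1/j}\;F_1,\ \dots,\ \sqrt{1-1/j}\;F_{j-1},\ f/\sqrt j\Big)
\]
also sends $K$ into $\B^j$. Comparing determinants gives
\[
\frac1j\Big(1-\frac1j\Big)^{j-1}|P_E\nabla f|^2\le|a_j|^2,
\]
with the convention $0^0=1$. It remains to use $(1-1/j)^{j-1}\ge1/\e$.
\end{proof}

In the opposite direction, a small inner radius yields steep functions along any given subspace.

\begin{lemma}\label{lem:partition}
Let $E$ be an $i$-dimensional subspace and let $r>r_i(K)$. There are affine functions $f_0,\dots,f_n$, non-negative on $K$, such that
\[
\sum_{k=0}^nf_k=1\qquad\text{and}\qquad\sum_{k=0}^n|P_E\nabla f_k|>\frac1r .
\]
\end{lemma}

\begin{proof}
No translate of $r\B_E$ lies in $K$. Hence the halfspaces
\[
\{x:\langle u,x\rangle\le h_K(u)-r|P_Eu|\},\qquad |u|=1,
\]
have no common point. By compactness and Helly's theorem, the same is true of $n+1$ of them, with normals $u_0,\dots,u_n$. Farkas' lemma gives $\lambda_k\ge0$ such that
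\[
\sum_k\lambda_ku_k=0,\qquad\sum_k\lambda_kh_K(u_k)<r\sum_k\lambda_k|P_Eu_k| .
\]
Since $K$ has interior points, $\sum_k\lambda_kh_K(u_k)$ is positive, and we normalize it to be $1$. Now take $f_k(x)=\lambda_k(h_K(u_k)-\langle u_k,x\rangle)$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

Inequality \eqref{eq:upper1} will follow at once from the last two lemmas. For \eqref{eq:upper2} we need the following result. It is \cite[Th.~1.4]{BP}, applied to the vectors $P_Me_k$, which decompose the identity of $M$.

\begin{proposition}[Ball and Prodromou]\label{prop:BP}
Let $M$ be a subspace of $\R^N$ and let $\Gamma$ be a positive semidefinite $N\times N$ matrix. There is $t\in M\cap[-1,1]^N$ with $t^T\Gamma t\ge\tr(P_M\Gamma)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Write $R=R_j(K)$ and $Z=\sqrt{\e j}/R$, and let $r>r_i(K)$. Take $E$ from Lemma~\ref{lem:position} and $f_0,\dots,f_n$ from Lemma~\ref{lem:partition}, and put $b_k=P_E\nabla f_k$. For $t\in[-1,1]^{n+1}$, the function $\sum_kt_kf_k$ is a plank function, so
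\begin{equation}\label{eq:zonotope}
\Big|\sum_kt_kb_k\Big|\le Z .
\end{equation}
Averaging the square of \eqref{eq:zonotope} over all sign vectors gives $\sum_k|b_k|^2\le Z^2$. Thus $1/r<\sum_k|b_k|\le\sqrt{n+1}\,Z$, and letting $r\to r_i(K)$ proves \eqref{eq:upper1}.

By \eqref{eq:zonotope} we also have $\sum_k|\langle b_k,y\rangle|\le Z|y|$ for all $y$. Let $\Pi$ be an orthogonal projection of rank $j-1$. Averaging over a standard Gaussian vector $y$ in its range, we get $\sum_k|\Pi b_k|\le Z\sqrt{\pi(j-1)/2}$. Therefore
\[
\sum_k|(I-\Pi)b_k|\ge\Delta:=\frac1r-Z\sqrt{\frac{\pi(j-1)}2}.
\]
We claim that
\begin{equation}\label{eq:claim}
R\,\Delta\le\sqrt{j(n+1)} .
\end{equation}

We may assume $\Delta>0$. Then $\sum_k|(I-\Pi)b_k|^2\ge\Delta^2/(n+1)$ for every such $\Pi$. So, if $\Gamma$ is the Gram matrix of the $b_k$, its eigenvalues other than the $j-1$ largest add up to at least $\Delta^2/(n+1)$. Consequently $\tr(P_M\Gamma)\ge\Delta^2/(n+1)$ for each subspace $M\subset\R^{n+1}$ of codimension at most $j-1$.

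We now choose successively plank functions $g_1,\dots,g_j$ of the form $\sum_kt_kf_k$, such that the vectors $P_E\nabla g_l$ are pairwise orthogonal and have squared length at least $\Delta^2/(n+1)$. Proposition~\ref{prop:BP} allows this, since at each step orthogonality imposes at most $j-1$ linear conditions on $t$. The map $(g_1,\dots,g_j)/\sqrt j$ sends $K$ into $\B^j$, and its linear part satisfies
\[
AA^T\ge AP_EA^T\ge\frac{\Delta^2}{j(n+1)}\,I .
\]
Lemma~\ref{lem:cylinder} gives \eqref{eq:claim}.

Finally, \eqref{eq:claim} reads $R/r\le\sqrt{j(n+1)}+\sqrt{\pi\e\,j(j-1)/2}$. The last term is at most $\sqrt{\pi\e}\,(j-1)\le3(j-1)$, which proves \eqref{eq:upper2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
The lower bound is given by the simplex. Put $x=i/(n+1)$ and $u=1+1/i\in(1,2]$. By \eqref{eq:PP} and \eqref{eq:upper1},
\[
\frac{\rho(n,i)^2}{\sigma(n,i)^2}\le\min\Big\{\frac u{1-x},\ \frac{\e}{ux^2}\Big\}.
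\]
If the first term exceeds $9/2$, then $ux^2>u(1-2u/9)^2$. This log-concave function of $u$ is at least $49/81$ on $[1,2]$, so the second term is below $81\e/49<9/2$. The last assertion follows from \eqref{eq:upper2} and $\sigma(n,i)\ge x\sqrt{j(n+1)}$.
\end{proof}

\section{The simplex is not extremal}\label{sec:simplex}

In this section we construct a polytope whose vertices have norm $1-o(1)$ and whose outer radius $R_j$ is asymptotically at least that of the simplex of edge $\sqrt2$. We then show that an inscribed $i$-ball of radius close to $1/i$ would require about $i$ almost orthogonal vertices, and that these do not exist. All asymptotic notation refers to $n\to\infty$.

\subsection{The polytope}
Let $m=\lfloor n/5\rfloor$. We use a bipartite graph with $5m$ vertices of degree $10$, called \emph{points}, and $10m$ vertices of degree $5$, called \emph{blocks}. We write $u\in b$ if the point $u$ is adjacent to the block $b$. The next lemma is a standard first moment computation.

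\begin{lemma}\label{lem:graph}
There are a constant $\delta\in(0,1/2)$, a sequence $g_m\to\infty$ and, for all large $m$, a graph as above with the following properties.
\begin{itemize}
\item[(a)] Every non-empty set $S$ of at most $\delta m$ blocks contains a block with three points that belong to no other block of $S$.
\item[(b)] For all but $o(m)$ blocks $b$, the ball of radius $g_m$ around $b$ is a tree.
\end{itemize}
\end{lemma}

\begin{proof}
Split the points into $5$ classes and the blocks into $10$ classes, all of size $m$. Join each class of points to each class of blocks by an independent uniformly random perfect matching.

Let $|S|=s\le\delta m$, and expose the $5s$ edges at $S$ one at a time. Each of them ends at a point already reached with conditional probability at most $s/(m-s)\le2s/m$. Hence the probability that some such $S$ covers at most $7s/2$ points is at most
\[
\sum_{1\le s\le\delta m}\Big(\frac{10\e m}s\Big)^s\,2^{5s}\Big(\frac{2s}m\Big)^{3s/2}
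=\sum_{1\le s\le\delta m}\Big(C\sqrt{s/m}\Big)^s,
\]
where $C$ is an absolute constant. This is $o(1)$ if $\delta$ is small. If $S$ covers more than $7s/2$ points, then more than $2s$ of them are covered exactly once, which gives (a).

The expected number of cycles of a fixed length $\ell$ is at most $(15m)^\ell(m-\ell)^{-\ell}=O(1)$. So, for fixed $g$, the expected number of blocks whose ball of radius $g$ is not a tree is bounded. Letting $g$ grow slowly, we obtain (b) with probability $1-o(1)$.
\end{proof}

The blocks in (b) will be called \emph{regular}. Let $B$ be the $5m\times10m$ incidence matrix, so that $0\le BB^T\le50I$. Let $Q$ be the matrix obtained by applying the function $\lambda\mapsto2/\max\{\lambda,1\}$ to $BB^T$, and define
\[
a_u=Q^{1/2}e_u,\qquad v_b=\sum_{u\in b}a_u .
\]
The vectors $a_u$ form a basis of $\R^{5m}\subset\R^n$. The Gram matrix of the $v_b$ is $B^TQB=\psi(B^TB)$, where $\psi(\lambda)=2\min\{\lambda,1\}$. Hence
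\begin{equation}\label{eq:bessel}
\sum_ua_ua_u^T\le2I,\qquad\sum_bv_bv_b^T\le2I .
\end{equation}

\begin{lemma}\label{lem:kernel}
Fix $d\ge1$. Uniformly over regular blocks $b$ and blocks $b'$ at distance $2d$ from $b$,
\[
|v_b|=1+o(1),\qquad|\langle v_b,v_{b'}\rangle|=9^{-d}+o(1).
\]
\end{lemma}

\begin{proof}
The function $\psi$ is a uniform limit of polynomials on $[0,50]$, and the $b$-th column of a fixed polynomial in $B^TB$ is determined by a ball of fixed radius around $b$. It therefore suffices to compute $\psi(B^TB)$ when $B$ is the incidence operator of the infinite $(5,10)$-biregular tree.

Orient this tree towards one of its ends. Every point then has nine child blocks and one parent block, and every block has four child points and one parent point. For a square-summable function $f$ on the points, $(B^Tf)(b)$ is the value of $f$ at the parent of $b$ plus the sum of its values at the children of $b$. As functions of $b$, the first term has norm $3\|f\|$ and the second has norm at most $2\|f\|$. Thus $BB^T\ge I$, and the spectrum of $B^TB$ avoids $(0,1)$. It follows that $\psi(B^TB)=2(I-\Pi)$, where $\Pi$ is the projection onto $\ker B$.

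The vector $\Pi e_b$ lies in $\ker B$ and, by symmetry, its entries depend only on the distance to $b$. So it is a multiple of the function $\varphi$ that equals $(-1/9)^d$ at distance $2d$ from $b$. We have $\varphi\in\ker B$, $\varphi(b)=1$ and
\[
\|\varphi\|^2=1+\sum_{d\ge1}45\cdot36^{d-1}\,81^{-d}=2 .
\]
Hence $\Pi e_b=\varphi/2$ and $\psi(B^TB)e_b=2e_b-\varphi$.
\end{proof}

We multiply $Q$ by a factor $1-o(1)\le1$ so that $|v_b|\le1$ for all regular $b$. This preserves \eqref{eq:bessel} and Lemma~\ref{lem:kernel}, and $Q\ge I/26$ for large $n$. Our polytope is
\[
K=\conv\{v_b:\ b\text{ regular}\}.
\]
From now on, sums over blocks and sets of blocks involve only regular ones, unless stated otherwise. By Lemma~\ref{lem:graph}(a), any set of at most $\delta m$ columns of $B$ is linearly independent. In particular, $r_i(K)>0$ if $i+1\le\delta m$.

\subsection{Balls inside the polytope}
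Suppose that $K$ contains a translate of $r\B_E$, where $\dim E=i$, and write $P=P_E$. After dilating by $1/r$, we find a point $c$ and functions $X_b:\B_E\to[0,1/r]$ such that
\[
c+p=\sum_bX_b(p)\,v_b\quad(p\in\B_E),\qquad\sum_bx_b=\frac1r,\quad\text{where }x_b:=X_b(0).
\]
The $X_b$ need not be affine. However, the sums $\sum_{b\ni u}X_b(p)$ are the coordinates of $c+p$ in the basis $(a_u)$, so they are affine and non-negative on $\B_E$. Thus there are numbers $z_u$ and vectors $y_u\in E$ with
\begin{equation}\label{eq:coordinates}
\sum_{b\ni u}X_b(p)=z_u+\langle y_u,p\rangle,\qquad|y_u|\le z_u,\qquad P=\sum_ua_uy_u^T .
\end{equation}
The following lemma provides substitutes for the gradients of the $X_b$. Put $\delta_1=\delta/(10\cdot41^{3000})$.

\begin{lemma}\label{lem:lift}
Let $U$ be a set of at most $\delta_1m$ points, and let $\Lambda=\sum_{u\notin U}z_u$. There are vectors $\xi_b\in E$ with $|\xi_b|\le x_b$ such that the vectors $w_u=y_u-\sum_{b\ni u}\xi_b$ satisfy
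\[
\sum_{u\in U}|w_u|\le\frac\Lambda{100}.
\]
\end{lemma}

\begin{proof}
We may assume that $U\ne\emptyset$. List first the points of $U$, and then the remaining points in non-increasing order of $z_u$. For $0\le s\le3000$, let $U_s$ consist of the first $41^s|U|$ points. For some $s<3000$,
\[
\omega:=\sum_{u\in U_{s+1}\setminus U_s}z_u\le\frac\Lambda{3000}.
\]
Let $H$ be the set of blocks meeting $U_s$, and let $W$ be the set of points covered by $H$. Then $|H|\le10|U_s|\le\delta m$ and $|W\setminus U_s|\le40|U_s|$. By the choice of the order,
\[
\sum_{u\in W\setminus U_s}z_u\le\omega .
\]

For a bounded function $X$ on $\B_E$, let $\nu(X)$ be its uniform distance from the space of affine functions. This is a seminorm. Put
\[
\nu_b=\nu(X_b),\qquad\tau_u=\nu\Big(\sum_{b\in H,\ b\ni u}X_b\Big).
\]
By \eqref{eq:coordinates}, $\tau_u=0$ for $u\in U_s$. For any other $u$, the function defining $\tau_u$ takes values in $[0,2z_u]$, so $\tau_u\le2z_u$. Hence $\sum_{u\in W}\tau_u\le2\omega$.

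Using Lemma~\ref{lem:graph}(a) repeatedly, order $H$ so that each $b\in H$ has a set $T_b$ of three points lying in no later block of $H$. For $u\in T_b$ we get
\[
\nu_b\le\tau_u+\sum_{\substack{b'\in H\text{ earlier than }b\\ b'\ni u}}\nu_{b'} .
\]
The sets $T_b$ are pairwise disjoint. Each $b'\in H$ has at most two points in the sets $T_b$ of later blocks, since its three points in $T_{b'}$ are excluded. Summing over $b\in H$ and $u\in T_b$ gives $3\sum_H\nu_b\le2\omega+2\sum_H\nu_b$, that is,
\[
\sum_{b\in H}\nu_b\le2\omega .
\]

For $b\in H$, let $\ell_b$ be an affine function at distance $\nu_b$ from $X_b$. Since $\ell_b\ge-\nu_b$ on $\B_E$ and $\ell_b(0)\le x_b+\nu_b$, we have $|\nabla\ell_b|\le x_b+2\nu_b$. Choose $\xi_b\in E$ with $|\xi_b|\le x_b$ and $|\xi_b-\nabla\ell_b|\le2\nu_b$. For $b\notin H$ put $\xi_b=0$.

If $u\in U$, all blocks through $u$ belong to $H$. The affine function $z_u+\langle y_u,\cdot\rangle-\sum_{b\ni u}\ell_b$ is then bounded in absolute value by $\sum_{b\ni u}\nu_b$ on $\B_E$, and so is the norm of its gradient. Therefore $|w_u|\le3\sum_{b\ni u}\nu_b$, and
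\[
\sum_{u\in U}|w_u|\le15\sum_{b\in H}\nu_b\le30\,\omega\le\frac\Lambda{100}.\qedhere
\]
\end{proof}

We can now estimate the inner radius. Put $\alpha_0=\delta_1/(2\cdot10^5)$.

\begin{proposition}\label{prop:inner}
If $i/n\to\alpha\in(0,\alpha_0)$, then $\limsup_{n\to\infty}i\,r_i(K)<1$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence, $K$ contains an $i$-ball of radius $r$ with $1/r\le i+o(n)$. We keep the notation above and reach a contradiction in three steps.

\emph{Step 1: $P$ is close to $\sum_bx_bv_bv_b^T$.} Let $U$ consist of the points $u$ with $|Pa_u|>1/100$, together with all points of the blocks $b$ with $|Pv_b|>1/2$. By \eqref{eq:bessel}, there are at most $20000\,i$ such points and at most $8i$ such blocks. So $|U|\le20040\,i\le\delta_1m$ for large $n$. Take $\Lambda$, $\xi_b$ and $w_u$ from Lemma~\ref{lem:lift}. By \eqref{eq:coordinates},
\begin{equation}\label{eq:P}
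P=\sum_bv_b\xi_b^T+\sum_ua_uw_u^T,\qquad|w_u|\le2z_u .
\end{equation}
Consider
\[
D=\sum_b\big(x_b-\langle v_b,\xi_b\rangle\big).
\]
The term of index $b$ is at least $x_b(1-|Pv_b|)\ge0$. It is at least $x_b/2$ if $b$ has a point outside $U$, and hence $\Lambda\le10D$. Since $|a_u|\le\sqrt2$, splitting the next sum according to whether $u\in U$ gives
\[
\sum_u\langle Pa_u,w_u\rangle\le\frac{\sqrt2\,\Lambda}{100}+\frac{2\Lambda}{100}\le\frac D2 .
\]
Taking traces in \eqref{eq:P}, we obtain $i\le1/r-D/2$. Thus $D=o(n)$, and therefore $\Lambda=o(n)$ and $\sum_u|w_u|=o(n)$.

Moreover, $|\xi_b-x_bv_b|^2\le2x_b(x_b-\langle v_b,\xi_b\rangle)$. By the Cauchy--Schwarz inequality,
\[
\sum_b|\xi_b-x_bv_b|\le\sqrt{2D/r}=o(n).
\]
Choose positive numbers $\theta=\theta_n\to0$ with $D/\theta=o(n)$, and let
\[
S=\{b:\ |Pv_b|\ge1-\theta\}.
\]
Then $\sum_{b\notin S}x_b\le D/\theta=o(n)$. Inserting these estimates in \eqref{eq:P}, we conclude that
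\begin{equation}\label{eq:close}
\Big\|P-\sum_{b\in S}x_bv_bv_b^T\Big\|_1=o(n).
\end{equation}

\emph{Step 2: $|S|\le i+o(n)$.} We know that $|S|\le8i\le\delta m$. So the submatrix $B_S$ of $B$ has independent columns, and the integer $\det(B_S^TB_S)$ is at least $1$. The Gram matrix $G_S=B_S^TQB_S$ therefore satisfies $\det G_S\ge26^{-|S|}$, and its eigenvalues are at most $2$.

Suppose that $k=|S|-i>0$. The matrix $G_S$ is the sum of the Gram matrix of the vectors $Pv_b$, which has rank at most $i$, and that of the vectors $(I-P)v_b$, which has trace at most $2\theta|S|$. Hence its $k$ smallest eigenvalues add up to at most $16\theta i$. By the inequality of arithmetic and geometric means,
\[
26^{-8i}\le2^i\,(16\theta i/k)^k .
\]
Since $\theta\to0$, this forces $k=o(n)$.

\emph{Step 3: $S$ contains too many close pairs.} The matrix
\[
\Gamma=\big(\sqrt{x_bx_{b'}}\,\langle v_b,v_{b'}\rangle\big)_{b,b'\in S}
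\]
has the same non-zero eigenvalues as $\sum_{b\in S}x_bv_bv_b^T$. By Lidskii's theorem \cite[Ch.~III]{Bh}, the $\ell_1$ distance between the ordered eigenvalues of two symmetric matrices is at most the trace norm of their difference. So \eqref{eq:close} and Step~2 give
\begin{equation}\label{eq:Gamma}
|S|=i+o(n),\qquad\|\Gamma-I\|_1=o(n).
\end{equation}
The trace norm dominates the sum of the absolute values of any entries lying in distinct rows and distinct columns. Applied to the diagonal of $\Gamma-I$, this shows that $x_b\ge1/2$ for all but $o(n)$ blocks of $S$.

Fix an integer $L$ with $36^L>8/\alpha$. Take a maximal family of disjoint pairs of blocks of $S$, the two blocks of each pair being at distance at most $4L$. The balls of radius $2L$ around the unpaired blocks of $S$ are disjoint, and each contains at least $36^L$ of the $10m\le2n$ blocks of the whole graph. So fewer than $\alpha n/4$ blocks of $S$ are unpaired, and for large $n$ there are at least $i/5$ pairs.

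By Lemma~\ref{lem:kernel}, all but $o(n)$ of these pairs $\{b,b'\}$ satisfy $|\Gamma_{bb'}|\ge9^{-2L}/4$. Therefore $\|\Gamma-I\|_1\ge9^{-2L}\,i/20-o(n)$, which contradicts \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:simplex}]
Every $(i-1)$-flat lies in an $i$-dimensional linear subspace. By \eqref{eq:bessel} and Lemma~\ref{lem:kernel}, the mean squared distance from such a subspace to the vectors $v_b$, with $b$ regular, is at least
\[
1-o(1)-\frac{2i}{10m-o(m)}=1-\alpha-o(1).
\]
Hence $R_j(K)\ge\sqrt{1-\alpha}-o(1)$. Since $\sigma(n,i)=(1+o(1))\,i\sqrt{1-\alpha}$, the theorem follows from Proposition~\ref{prop:inner}.
\end{proof}

\section{The centrally symmetric case}\label{sec:symm}

If $K=-K$, the balls defining $r_i(K)$ and $R_j(K)$ can be centered at the origin. Both examples of this section have the form $K=\conv\{\pm v_k\}$, for unit vectors $v_k$ with $\sum_kc_kv_kv_k^T=I$ and $c_k>0$. Then $\sum_kc_k=n$, and $\sum_kc_k|P_Hv_k|^2=j$ for every $j$-dimensional subspace $H$. Hence
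\begin{equation}\label{eq:outer}
R_j(K)^2\ge j/n .
\end{equation}
To bound the inner radius we use that
\begin{equation}\label{eq:test}
r\B_E\subset K\quad\Longrightarrow\quad r\,|P_Ef|\le\max_k|\langle f,v_k\rangle|\quad\text{for all }f\in\R^n .
\end{equation}
We also need an elementary fact on diagonal matrices.

\begin{lemma}\label{lem:compression}
Let $D$ be a real diagonal matrix and let $g$ be a vector with no zero entry. If $0$ and $1$ are both multiple eigenvalues of the compression of $D$ to $g^\perp$, then this compression has an eigenvalue in $(0,1)$.
\end{lemma}

\begin{proof}
A vector $x\in g^\perp$ belongs to the eigenspace of $\lambda$ exactly when $(D-\lambda I)x$ is a multiple of $g$. An eigenspace of dimension at least two therefore contains a non-zero $x$ with $Dx=\lambda x$. So $0$ and $1$ are among the diagonal entries $d_k$. Between $0$ and the next larger entry, the function $\sum_kg_k^2/(d_k-\lambda)$ runs from $-\infty$ to $+\infty$. At its zero $\lambda$, the vector $(D-\lambda I)^{-1}g$ lies in $g^\perp$ and is an eigenvector.
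\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symm}(i)]
For $K=-K$ with polar body $K^\circ$, we have $r_i(K)R_i(K^\circ)=1$. Thus $\rho_s(n,i)=\rho_s(n,j)$, and the case $i=n-1$ reduces to $i=2$. So assume $2\le i\le n-2$.

Let $s=1$ if $n$ is odd and $s=2$ if $n$ is even. Let $\Omega$ be the set of vectors $\varepsilon\in\{\pm1\}^n$ with coordinate sum $s$, and let $M$ be the average of $\varepsilon\varepsilon^T$ over $\Omega$. If $J$ denotes the matrix of ones, then
\[
M=(1+t)I-tJ,\qquad t=\frac{n-s^2}{n(n-1)}>0 .
\]
The eigenvalues of $M$ are $1+t$ and $s^2/n<1$, so $M^{-1}$ is a combination of $I$ and $J$ with positive coefficients. Define the unit vectors
\[
v_k=M^{1/2}e_k\quad(1\le k\le n),\qquad v_0=(v_1+\dots+v_n)/s .
\]
From $I=M^{1/2}M^{-1}M^{1/2}$ we get $\sum_{k=0}^nc_kv_kv_k^T=I$ with all $c_k>0$. Let $K=\conv\{\pm v_0,\dots,\pm v_n\}$. By \eqref{eq:outer}, it suffices to prove that $r_i(K)<1/\sqrt i$.

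Suppose that $\B_E/\sqrt i\subset K$ with $\dim E=i$. The vectors $f_\varepsilon=M^{-1/2}\varepsilon$, $\varepsilon\in\Omega$, satisfy $|\langle f_\varepsilon,v_k\rangle|=1$ for all $k$, so $|P_Ef_\varepsilon|^2\le i$ by \eqref{eq:test}. The average of $f_\varepsilon f_\varepsilon^T$ is $I$, so equality holds for every $\varepsilon$. In other words, $\varepsilon^TA\varepsilon$ is constant on $\Omega$, where $A=M^{-1/2}P_EM^{-1/2}$.

Let $k,l,p,q$ be distinct indices. Since $n-4\ge s$, we can fix the other coordinates so that the four sign vectors with $\varepsilon_k=-\varepsilon_l$ and $\varepsilon_p=-\varepsilon_q$ lie in $\Omega$. Comparing them gives $A_{kp}-A_{lp}=A_{kq}-A_{lq}$. Hence $\beta_k=(A_{kp}+A_{kq}-A_{pq})/2$ does not depend on the choice of distinct $p,q\ne k$, and $A_{kl}=\beta_k+\beta_l$ for $k\ne l$. On $\Omega$, the form $\varepsilon^TA\varepsilon$ then differs by a constant from $2s\sum_k\beta_k\varepsilon_k$, so all $\beta_k$ are equal.

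Thus $A$ is a diagonal matrix plus a multiple of $J$, which means that
\[
P_E=\sum_{k=0}^nd_kc_k\,v_kv_k^T
\]
for some real numbers $d_k$. The isometry $x\mapsto(\sqrt{c_k}\,\langle x,v_k\rangle)_{k=0}^n$ maps $\R^n$ onto a hyperplane $g^\perp\subset\R^{n+1}$. Here $g$ has no zero entry, because $sv_0=v_1+\dots+v_n$. The isometry identifies $P_E$ with the compression of $\operatorname{diag}(d_0,\dots,d_n)$ to $g^\perp$. Since $2\le i\le n-2$, this contradicts Lemma~\ref{lem:compression}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:symm}(ii)]
Fix $i\ge2$. By monotonicity, it is enough to find one suitable $n$. For each prime $q\equiv1\pmod4$, Paley's construction \cite{Pa} gives a symmetric matrix $C$ of order $q+1$, with zero diagonal, entries $\pm1$ elsewhere, and $C^2=qI$. Put $\eta=q^{-1/2}$ and $n=(q+1)/2$. Then $I+\eta C$ is the Gram matrix of $2n$ unit vectors in $\R^n$ with
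\[
\sum_kv_kv_k^T=2I,\qquad|\langle v_k,v_l\rangle|=\eta\quad(k\ne l).
\]
Let $K=\conv\{\pm v_k\}$ and $r=r_i(K)$. We claim that, for large $q$,
\begin{equation}\label{eq:rsym}
r^2\le\frac{i-2\eta}{i^2}.
\end{equation}
Since $R_j(K)^2\ge1-O(\eta^2)$ by \eqref{eq:outer}, this will finish the proof. Suppose that \eqref{eq:rsym} fails along a sequence $q\to\infty$. Then $1/r^2\le i+o(1)$. Let $r\B_E\subset K$ with $\dim E=i$, and put $p_k=P_Ev_k$.

We first show that $E$ is close to the span of $i$ of the $v_k$. The set $S=\{k:|p_k|\ge\eta^{1/4}\}$ has at most $2i\eta^{-1/2}$ elements, so $\eta|S|=o(1)$. A unit vector $y\in E$ can be written as $\sum_kz_kv_k$ with $\sum_k|z_k|\le1/r$, and then $\langle y,v_k\rangle=z_k+O(\eta)$. Hence, uniformly in $y$,
\[
1=\sum_kz_k\langle y,v_k\rangle=\sum_{k\in S}\langle y,p_k\rangle^2+o(1).
\]
So the Gram matrix $H$ of $(p_k)_{k\in S}$ has $\tr H=i+o(1)$ and $\tr H^2=i+o(1)$.

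Applying \eqref{eq:test} to $f=\sum_{k\in S}\varepsilon_kv_k$, we get $0\le\varepsilon^TH\varepsilon\le i+o(1)$ for every sign vector $\varepsilon$. For random signs the mean of $\varepsilon^TH\varepsilon$ is $\tr H$, so its variance $2\sum_{k\ne l}H_{kl}^2$ is $o(1)$. It follows that
\[
\sum_{k\in S}|p_k|^2\big(1-|p_k|^2\big)=o(1),\qquad\sum_{k\in S}|p_k|^2=i+o(1).
\]
Therefore there is a set $T$ of $i$ indices with $|p_k|=1-o(1)$ for $k\in T$. The corresponding $v_k$ are almost orthonormal, so their span $E'$ is $i$-dimensional and all its principal angles with $E$ are $o(1)$.

There are signs $\varepsilon_k$ such that $w=\sum_{k\in T}\varepsilon_kv_k$ satisfies $|w|^2\le i-2\eta$. To see this, fix two signs so that their cross term is $-2\eta$, and average over the others. Let $w'\perp E'$ be such that $w+w'\in E$; then $\tau:=|w'|=o(1)$.

Let $f_0\in E'$ be given by $\langle f_0,v_k\rangle=\varepsilon_k$ for $k\in T$. Its coefficients in the basis $(v_k)_{k\in T}$ are bounded, so $\langle f_0,v_k\rangle=O(\eta)$ for $k\notin T$. Put $f=f_0+w'/(2\tau)$, or $f=f_0$ if $\tau=0$. For large $q$ we have $|\langle f,v_k\rangle|\le1$ for every $k$, and $\langle f,w+w'\rangle=i+\tau/2$. By \eqref{eq:test},
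\[
r^2\le\frac{i-2\eta+\tau^2}{(i+\tau/2)^2}\le\frac{i-2\eta}{i^2},
\]
where the second inequality holds once $\tau\le1-2\eta/i$. This contradiction proves \eqref{eq:rsym}.
\end{proof}

\end{document}
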